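\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Beta}{\mathrm{B}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Po}{Po}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Poisson approximation of degree counts and the number of edges between nodes of given degrees in the Buckley--Osthus model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number $R(d,t)$ of nodes of degree $d$ in the Buckley--Osthus graph $H_{a,k}^{(t)}$, for all real $a>0$ and all $k\in\mathbb N$. First, we sharpen Grechnikov's formula for $ER(d,t)$ and find the asymptotics of this expectation up to the order of the maximum degree, where that formula has no main term. Then we show that $R(d,t)$ is within $O(1/d)$ of a Poisson variable in total variation, with no restriction on $d$ and $t$, and that this rate is optimal. We also obtain a joint version, sharp variances and exponential tail bounds. Finally, we prove that the number of edges between nodes of degrees $d_1\le d_2$ is concentrated when $d_2^{a+1}(d_1^2+d_2)=o(t)$, and that this range is best possible.
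\end{abstract}

\section{Introduction}

Many real networks, the web among them, have degrees that follow a power law. Barab\'asi and Albert \cite{BA} explained this by preferential attachment. Bollob\'as, Riordan, Spencer and Tusn\'ady \cite{BRST} proved the power law in a precise model with $t$ nodes, for degrees $d\le t^{1/15}$. Buckley and Osthus \cite{BO} treated a model with an initial attractiveness $a$, for natural $a$ and $d\le t^{1/100(a+1)}$.

Grechnikov \cite{G} removed both restrictions. He found the expected number of nodes of degree $d$ with an error $O(1/d)$, bounded the covariances of these numbers, and studied the number of edges between nodes of given degrees. Results of the same kind for a directed model are in \cite{G2}. For the tree with $a=1$, Brightwell and Luczak \cite{BL} proved concentration for all degrees and times simultaneously.

Limit laws are known for fixed degrees: the counts are asymptotically normal in this and in closely related models \cite{J,RS,BB}. Wang \cite{W} uses central limit theorems and a variance bound for sums of a function of the degrees, taken from a separate paper on the Hill estimator. We have not seen that paper, and we claim no priority for normal limits as such.

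More has been predicted in the physics literature. Cutoff functions for the expected counts near the maximum degree were calculated for several models in \cite{DMS,KR1,WS,GGL}. Krapivsky and Redner \cite{KR2} assumed that the counts of large degrees are independent Poisson variables. From this they derived the smallest missing degree and the number of distinct degrees, and they noted that a rigorous justification was lacking.

Our first goal is to improve the theorems of \cite{G} on the degree counts. We refine the formula for the expectation, prove the cutoff for all $a$ and $k$, and replace concentration by a Poisson approximation with the optimal rate. The two predictions of \cite{KR2} just mentioned follow. Our second goal is to find the exact range of degrees in which the number of edges between nodes of given degrees is concentrated.

The main idea is to merge nodes into blocks of a fixed size and to condition on the merged graph. The blocks then become independent, and the conditional means can be written through monotone functions of negatively dependent variables. Several ingredients are classical: P\'olya urns in preferential attachment \cite{BBCS}, Gamma-function martingales \cite{M}, and Kerstan's method of Poisson approximation \cite{K,R}. Our Lemma 3 is in the spirit of the negative correlation of attachment events in \cite{DHH}.

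\section{The model and formulation of results}

Fix $k\in\mathbb N$ and a real $a>0$, and put
$$b=ka,\qquad \theta=\frac1{a+1},\qquad T_m=(a+1)m-1.$$
The graph $H_{a,k}^{(t)}$ has nodes $1,\dots,t$ and edges $1,\dots,kt$. The edge $m$ joins its \emph{tail} $\lceil m/k\rceil$ to a random \emph{head} $\gamma_m$. With $\F_m=\sigma(\gamma_1,\dots,\gamma_m)$,
\begin{equation}\label{model}
\Pr(\gamma_m=v\mid\F_{m-1})=\frac{\#\{l<m:\gamma_l=v\}+a\,\#\{l\le m:\lceil l/k\rceil=v\}}{T_m}.
\end{equation}
We call the numerator the \emph{weight} of $v$. The degree of $v$ is $k$ plus the number of edges with head $v$. This is the usual definition, in which consecutive groups of $k$ nodes of $H_{a,1}^{(kt)}$ are identified.

All constants, including those in $O(\cdot)$ and $\asymp$, depend only on $a$, $k$ and the indicated subscripts. The positive constants $C$ and $c_0$ may change from line to line. We write $[P]$ for the indicator of $P$ and $\Po(\mu)$ for the Poisson law. Degrees are always at least $k$.

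Let $R(d,t)$ be the number of nodes of degree $d$, and let $r(d,t)=ER(d,t)$. Put
$$A=(a+1)\frac{\Gamma(b+a+1)}{\Gamma(b)},\qquad c(d)=\frac{A\,\Gamma(d-k+b)}{\Gamma(d-k+b+a+2)}\sim Ad^{-a-2},$$
$$\lambda_d=c(d)t,\qquad s_d=td^{-a-1}\asymp d\lambda_d.$$
Theorem 1 of \cite{G} states that $r(d,t)=\lambda_d+O(1/d)$. We begin with a refinement.

\begin{theorem}
Let $x=d/t^\theta$.

(i) If $0\le\mu\le b$ and $\mu<a+1$, then for all $d$ and $t$
$$r(d,t)=c(d)\left(t+\frac a{k(a+1)}\right)-\frac{[d=k]}k+O_\mu\left(\frac{x^\mu}d\right).$$

(ii) There is a continuous positive function $F$ on $[0,\infty)$, with $F(0)=1$ and decaying faster than any power, such that
$$r(d,t)=\lambda_d\,(F(x)+o(1))\quad\text{as }t\to\infty,\text{ uniformly in }d.$$
If $L_v$ is the number of loops at $v$, then $F$ is determined by the identities, valid for $p>a+1$,
\begin{equation}\label{mellin}
A\int_0^\infty F(y)y^{p-a-2}dy=k^{p\theta}\sum_{v\ge1}\frac{\Gamma(kv+1-\theta)}{\Gamma(kv+1-\theta+p\theta)}\,E\frac{\Gamma(b+L_v+p)}{\Gamma(b+L_v)}.
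\end{equation}
\end{theorem}

The case $\mu=0$ of (i) is the theorem of \cite{G}. Part (ii) gives the main term of $r(d,t)$ for all $d=O(t^\theta)$, instead of $d=o(t^\theta)$. For $k=1$ the series in (\ref{mellin}) telescopes to
$$\frac{\Gamma(a+p)\Gamma(1-\theta)}{\Gamma(a)(p\theta-1)\Gamma(p\theta-\theta)}.$$
For $a=k=1$ this gives $F(y)=(1+y^2/4+y^4/8)e^{-y^2/4}$, the function found for a related model in \cite{DMS}.

Next we consider fluctuations.

\begin{theorem}
For all $d_1,d_2,d,t$ and $y>0$,
$$\cov(R(d_1,t),R(d_2,t))=[d_1=d_2]\,r(d_1,t)+O\left(t(d_1d_2)^{-(a+3)/2}\right),$$
$$\Pr(|R(d,t)-r(d,t)|\ge y)\le2\exp\left(-\frac{y^2}{C(\lambda_d+y)}\right).$$
\end{theorem}

Theorem 2 of \cite{G} bounds the covariance by $O((d_1^{-a-2}+d_2^{-a-2})t+d_1^{-1}d_2^{-1})$. Our formula shows that $\Var R(d,t)=r(d,t)+O(\lambda_d/d)$, which suggests the following theorem. It is our main result.

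\begin{theorem}
For every $t$ and every finite set $\D$ of degrees,
\begin{equation}\label{tv}
\dtv\Big((R(d,t))_{d\in\D},\ \bigotimes_{d\in\D}\Po(r(d,t))\Big)\le C\Bigg(\sum_{d\in\D}\sqrt{\frac{\min\{1,\lambda_d\}}d}\Bigg)^2.
\end{equation}
In particular, for all $d$ and $t$,
$$\dtv\big(R(d,t),\Po(r(d,t))\big)\le\frac Cd.$$
If $t$ is sufficiently large and $d\le t^{1/(a+5)}$, then this distance is at least $c_0/d$, and $\Var R(d,t)\le r(d,t)-c_0\lambda_d/d$.
\end{theorem}

Since $r(d,t)=\lambda_d+O(1/d)$, the bound $C/d$ also holds for the explicit law $\Po(\lambda_d)$. This gives the following assertion at once.

\begin{corollary}
Let $d,t\to\infty$. If $d=o(t^{1/(a+2)})$, then $(R(d,t)-\lambda_d)/\sqrt{\lambda_d}$ converges in law to $N(0,1)$. If $d\sim yt^{1/(a+2)}$ with $y>0$, then $R(d,t)$ converges in law to $\Po(Ay^{-a-2})$.
\end{corollary}

By (\ref{tv}), the counts of any $o(\sqrt d)$ distinct degrees not less than $d$ are asymptotically independent. We do not claim that $\sqrt d$ is optimal. The next statement was predicted in \cite{KR2}.

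\begin{corollary}
Let $h_t$ be the least $d\ge k$ with $R(d,t)=0$, and let $N_t$ be the number of distinct degrees. Then, in probability,
$$h_t\sim\left(\frac{(a+2)At}{\ln t}\right)^{1/(a+2)},\qquad N_t\sim\Gamma\left(\frac{a+1}{a+2}\right)(At)^{1/(a+2)}.$$
\end{corollary}

Finally, let $X(d_1,d_2,t)$ be the number of edges between nodes of degrees $d_1$ and $d_2$. Loops are not counted, and each edge is counted twice if $d_1=d_2$. Let $c_X(d_1,d_2)$ be the limit of $EX(d_1,d_2,t)/t$, which exists by \cite[Theorem 3]{G}.

\begin{theorem}
Let $k\le d_1\le d_2$, $d_2>k$, and $\varepsilon=d_2^{a+1}(d_1^2+d_2)/t$. If $\varepsilon\le1$, then
$$E\left|\frac{X(d_1,d_2,t)}{c_X(d_1,d_2)\,t}-1\right|\le C\varepsilon^{a/(2a+2)}.$$
For every $\varepsilon$ we have $\Pr(X(d_1,d_2,t)>0)\le C/\varepsilon$.
\end{theorem}

Thus $X\sim c_Xt$ in probability if $\varepsilon\to0$, and $X=0$ with high probability if $\varepsilon\to\infty$. Corollary 2 of \cite{G} requires $d_1^2d_2^{a+2}=o(\sqrt t)$. For $a=1$ and $d_1=d_2$, the range grows from $o(t^{1/10})$ to $o(t^{1/4})$. The gain is in the range only: for bounded degrees the deviation bound of \cite{G} is stronger.

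\section{Proof of Theorem 1}

For (i) we refine the induction of \cite{G}. We index vectors by $j=d-k\ge0$ and denote the unit vectors by $e_j$. Define an operator $L$, acting on the right, by
$$(fL)(j)=(j+b-1)f(j-1)-(j+b)f(j),\qquad f(-1)=0.$$
Let $r_t(j)=r(j+k,t)$, and let $\iota_t$ be the law of $L_t$. By (\ref{model}),
$$r_t=r_{t-1}P_t+\iota_t,\qquad P_t=\prod_{m=k(t-1)+1}^{kt}\left(1+\frac L{T_m}\right).$$
Put $\sigma=\theta/(kt)$. In the next computation $O(t^{-2})$ denotes a vector supported on $\{0,\dots,k\}$. The $i$th edge of the node $t$ is a loop with probability $ia\sigma+O(t^{-2})$, two loops have probability $O(t^{-2})$, and $e_0L=b(e_1-e_0)$. Hence
$$\iota_t=e_0+\tfrac{k+1}2\sigma e_0L+O(t^{-2}),\qquad e_0P_t=e_0+k\sigma e_0L+O(t^{-2}).$$
The vector $c=(c(j+k))_j$ satisfies $cL=(a+1)(c-e_0)$, that is,
$$T_mc\,(1+L/T_m)=T_{m+1}c-(a+1)e_0.$$
Therefore $u_t=\theta T_{kt+1}c/k=(t+a\theta/k)c$ satisfies
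$$u_{t-1}P_t=u_t-e_0-\tfrac{k-1}2\sigma e_0L+O(t^{-2}).$$
For $\tilde r_t=r_t-u_t+e_0/k$ the terms of order $\sigma$ cancel, and we obtain
\begin{equation}\label{rec}
\tilde r_t=\tilde r_{t-1}P_t+O(t^{-2}).
\end{equation}

Choose $t_0$ so that $T_m>kt+b$ whenever $t>t_0$ and $m>k(t-1)$. For $t>t_0$, the factors of $P_t$ then have nonnegative entries on the coordinates $0,\dots,kt$, and these coordinates of $fP_t$ do not depend on the other coordinates of $f$. Let
$$\nu(j)=\frac{\Gamma(j+b)}{\Gamma(j+b+1-\mu)},\qquad \nu_t=\nu\prod_{m=kt_0+1}^{kt}\left(1-\frac\mu{T_m}\right),\qquad\text{so that }\nu_t(j)\asymp_\mu\frac{x^\mu}d.$$
We have $\nu L\le-\mu\nu$, with equality for $j\ge1$; at $j=0$ we use $\mu\le b$. So $\nu_{t-1}P_t\le\nu_t$ on $0,\dots,kt$.

If $j>kt$, then $r_t(j)=0$ and $|\tilde r_t(j)|=O(td^{-a-2})=O_\mu(\nu_t(j))$. This also settles the values $t\le t_0$. For $t>t_0$, (\ref{rec}) shows that $|\tilde r_{t-1}|\le C_{t-1}\nu_{t-1}$ implies $|\tilde r_t|\le C_t\nu_t$, where
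$$C_t=\max\{C_\mu,\ C_{t-1}+C_\mu t^{\mu\theta-2}\}.$$
Since $\mu\theta<1$, the sequence $C_t$ is bounded. This proves (i).

\medskip
We now introduce the blocks, which are used in all the remaining proofs. Let $K=3+\lfloor1/b\rfloor$, so that $(K-2)b>1$. Split the nodes into consecutive blocks $B_1,B_2,\dots$ of size $K$; the last one may be shorter. The tail of the edge $m$ lies in the block $\tau(m)=\lceil m/(kK)\rceil$. Put
$$S_i=\{m\le kt:\gamma_m\in B_i\},\qquad \G=\sigma(S_1,S_2,\dots),$$
$$W_i=Kb+|S_i|,\qquad J_{i,d}=[\,|S_i|\ge d-k\,].$$
An edge $m\in S_i$ is \emph{internal} if $\tau(m)=i$ and \emph{external} if $\tau(m)>i$.

Write (\ref{model}) as the weight of the block of $v$ divided by $T_m$, times the share of $v$ in this weight. The product over $m$ of the first factors depends only on the sets $S_i$. The product of the shares splits over the blocks. Hence, \emph{given $\G$, the families $(\gamma_m)_{m\in S_i}$ are independent}.

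The $i$th family is generated as follows. First the internal edges give $\ell_v\le kK$ heads to each $v\in B_i$, by a law that depends only on the set of internal edges in $S_i$. Then the external edges are distributed by a P\'olya urn with initial weights $b+\ell_v$. This rule makes sense for every set $S_i\subset\{m\le kt:\tau(m)\ge i\}$, and we regard the following conditional expectations as functions of such sets.

Let $\chi_{i,d}$ be the number of nodes of degree $d$ in $B_i$, and put
$$\varphi_{v,d}=\Pr(\deg v=d\mid\G),\qquad \phi_{i,d}=E(\chi_{i,d}\mid\G).$$
Let $\phi_{i,d,d'}$ be the conditional expectation of the number of ordered pairs of distinct nodes of $B_i$ with degrees $d,d'$. Let $\psi_{i,d}$ be the conditional probability that the head of a given external edge in $S_i$ has degree $d$. By exchangeability it does not depend on the edge; we set $\psi_{i,d}=0$ if there is no such edge.

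\begin{lemma}
We have $\psi_{i,d}\le CJ_{i,d}/W_i$ and $\phi_{i,d,d'}\le C\phi_{i,d}/d'$. Each of the functions $\phi_{i,d}$, $\psi_{i,d}$ and $\varphi_{v,d}$ ($v\in B_i$) is a difference $U-V$ of functions increasing in $S_i$, with $0\le V\le U\le CJ_{i,d}/d$.
\end{lemma}

\begin{proof}
In a short last block $|S_i|$ is bounded and there are no external edges, so everything is trivial. Consider a full block with $M$ external edges. Given $(\ell_u)$, the node $v$ receives $j$ of them with probability
$$p_{\alpha,\beta}(j,M)=\binom Mj\frac{\Beta(j+\alpha,M-j+\beta)}{\Beta(\alpha,\beta)},\qquad\alpha=b+\ell_v,\quad\beta=\sum_{u\ne v}(b+\ell_u).$$
The parameters range over a finite set, and $\beta>1$. By Stirling's formula, for $0\le j\le M$,
\begin{equation}\label{bb}
p_{\alpha,\beta}(j,M)\asymp\frac{(j+1)^{\alpha-1}(M-j+1)^{\beta-1}}{(M+1)^{\alpha+\beta-1}}\le\frac{(j+1)^{\alpha-1}}{(M+1)^\alpha}\le\frac1{j+1}.
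\end{equation}
Taking $j=d-k-\ell_v$ gives $\varphi_{v,d}\le CJ_{i,d}/d$. Given also the degree of one node, the remaining edges are distributed by a P\'olya urn on the other $K-1$ nodes. There we still have $\beta\ge(K-2)b>1$, and the bound on $\phi_{i,d,d'}$ follows.

Given $(\ell_u)$, a specified external edge has head $v$ and $\deg v=d$ with probability $\frac\alpha{\alpha+\beta}p_{\alpha+1,\beta}(j-1,M-1)$. By (\ref{bb}) this is at most $C/M$, which gives the bound on $\psi_{i,d}$. Note that $W_i\ge d/k$ when $J_{i,d}=1$, so $\psi_{i,d}\le C/d$ too.

For $M\ge j$, the difference $p_{\alpha,\beta}(j,M+1)-p_{\alpha,\beta}(j,M)$ has the sign of $j(\beta-1)-\alpha(M+1)$. So $p_{\alpha,\beta}(j,M)$ is unimodal in $M$. Let $f$ be one of the three functions. Along an increasing chain of sets $\emptyset=S^0\subset\dots\subset S^n=S$, the set of internal edges changes at most $kK$ times. Between the changes, $f$ is a fixed combination, with nonnegative coefficients of sum at most $K$, of unimodal functions of $M$ bounded by $C/d$. Hence
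$$U(S)=f(\emptyset)+\max_{\text{chains}}\sum_l|f(S^l)-f(S^{l-1})|\le C/d.$$
Both $U$ and $V=U-f$ are increasing and nonnegative, and they vanish if $|S|<d-k$.
\end{proof}

\begin{lemma}
Let $\mathcal E$ consist of at most two pairs $(m,i)$ with $i<\tau(m)$ and different values of $m$. Let at most three of the numbers $p_i\in[-1,p]$ be nonzero. Then
$$E\Bigg(\prod_{(m,i)\in\mathcal E}[m\in S_i]\prod_iW_i^{p_i}\Bigg)\le C_p\prod_{(m,i)\in\mathcal E}i^{-\theta}\tau(m)^{\theta-1}\prod_i(t/i)^{p_i\theta}.$$
\end{lemma}

\begin{proof}
Put $W_i(m)=Kb+|S_i\cap[1,m]|$ and $w^{[q]}=\Gamma(w+q)/\Gamma(w)$. Since $Kb>1$, we have $w^{[q]}\asymp_pw^q$ for $w\ge Kb$ and $-1\le q\le p+2$. If $i<\tau(m)$, then $\Pr(m\in S_i\mid\F_{m-1})=W_i(m-1)/T_m$. So a product $Z(m)=\prod_{i<\tau(m)}W_i(m)^{[q_i]}$ satisfies
\begin{equation}\label{mart}
E(Z(m)\mid\F_{m-1})=Z(m-1)\Big(1+\frac{\sum_iq_i}{T_m}\Big).
\end{equation}
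Similarly, $E([m\in S_i]Z(m)\mid\F_{m-1})$ equals $1/T_m$ times $Z(m-1)$ with $q_i$ replaced by $q_i+1$.

Apply these identities from $m=kt$ downwards. When we reach the last edge with tail in $B_i$, the factor of this block is bounded, and we drop it. Thus $p_i$ acts at the steps $kKi<l\le kt$. Each pair $(m,i)$ contributes a factor $1/T_m$ and an extra exponent $1$ at the steps $kKi<l<m$. It remains to use $1+y\le e^y$ and $\sum_{kKi<l\le m}1/T_l=\theta\ln(m/i)+O(1)$.
\end{proof}

For $q\ge0$ we have $J_{i,d}\le1$ and $J_{i,d}\le(kW_i/d)^{q(a+1)}$. Hence a factor $J_{i,d}$ in place of $W_i^{p_i}$ in Lemma 2 contributes $C_q\min\{1,s_d/i\}^q$. In particular,
\begin{equation}\label{tail}
EJ_{i,d}\le C_q\min\{1,s_d/i\}^q,\qquad\sum_iEJ_{i,d}\le Cs_d,\qquad r(d,t)\le C\lambda_d.
\end{equation}

We now prove (ii). Run the process for all time. By (\ref{mart}) and Lemma 2, a normalization of $W_i(m)$ is a martingale bounded in $L^2$. So $W_i/t^\theta\to Z_i$ almost surely and in $L^2$, for some $Z_i\ge0$. With positive probability the first $m$ edges all belong to $S_1$, and then $E(Z_1\mid\F_m)\ge c_0m^{1-\theta}$. Thus $Z_1$ is unbounded.

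Let $t\to\infty$ and $d/t^\theta\to y\in(0,\infty)$. If $j\to\infty$ and $j/M\to z\in(0,\infty]$, then
$$j\,p_{\alpha,\beta}(j,M)\to\begin{cases}z^\alpha(1-z)^{\beta-1}/\Beta(\alpha,\beta),&z<1,\\0,&z\ge1.\end{cases}$$
For $z=1$ this follows from (\ref{bb}) and $\beta>1$. Consequently $d\phi_{i,d}\to g_i(y/Z_i)$ almost surely. Here $g_i$ depends on the internal edges in $S_i$, is bounded and continuous on $(0,\infty]$, and is positive on $(0,1)$. Since $d\phi_{i,d}\le CJ_{i,d}$, dominated convergence and (\ref{tail}) give
$$d\,r(d,t)\to G(y)=\sum_iEg_i(y/Z_i).$$
The series converges locally uniformly, so $G$ is continuous. It is positive because $Z_1$ is unbounded.

Put $F(y)=y^{a+1}G(y)/A$ and $F(0)=1$. Then $r(d,t)/\lambda_d\to F(y)$. For all $d$ and $t$, part (i) gives $r(d,t)/\lambda_d=1+O(x^{a+1})$, and (\ref{tail}) gives $r(d,t)/\lambda_d=O_q(x^{-q})$ for every $q\ge0$. These bounds pass to $F$. Uniformity in $d$ follows by taking subsequences along which $x$ converges in $[0,\infty]$.

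Finally, the identity (\ref{mart}) holds for single nodes too, so
$$\sum_dr(d,t)(d-k+b)^{[p]}=\sum_{v\le t}E(b+L_v)^{[p]}\prod_{m=kv+1}^{kt}\frac{m-\theta+p\theta}{m-\theta}.$$
Divide by $t^{p\theta}$ and let $t\to\infty$. The right side tends to the right side of (\ref{mellin}). The left side is a Riemann sum for $\int_0^\infty G(y)y^{p-1}dy$, dominated by the bounds just given. This proves (\ref{mellin}), and the Mellin transform determines $F$.

\section{Proof of Theorem 2}

We first show that the sets $S_i$ are negatively dependent. Functions of two blocks are needed only for Theorem 4.

\begin{lemma}
Let $I_1,\dots,I_n$ be disjoint sets of indices, each of size one or two. Let $f_l\ge0$ be a function of the disjoint sets $(S_i)_{i\in I_l}$. If the $f_l$ are all increasing or all decreasing, then $E\prod_lf_l\le\prod_lEf_l$.
\end{lemma}

\begin{proof}
By adding a small constant we may assume that $f_l>0$. The probability $q_i=\Pr(m\in S_i\mid\F_{m-1})$ depends only on $m$ and $|S_i\cap[1,m-1]|$, and it increases in the latter. So $(S_i\cap[1,m])_{i\in I_l}$ is a Markov chain, which can be started from any disjoint sets. Let $h_{l,m}$ be the expectation of $f_l$ as a function of the state at time $m$.

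The chain has a monotone coupling. Take a uniform variable $\xi\in[0,1]$, give the edge to the first block $i$ if $\xi<q_i$, and give it to the second block $i'$ if $\xi>1-q_{i'}$. Hence $h_{l,m}$ is monotone in the same direction as $f_l$.

Condition on $\F_{m-1}$. Let $x_l$ be the value of $h_{l,m}$ if no block of $I_l$ receives the edge $m$, and let $x_l(1+\delta_i)$ be its value if the block $i\in I_l$ does. Put $y_l=\sum_{i\in I_l}q_i\delta_i$, so that $h_{l,m-1}=x_l(1+y_l)$. The numbers $y_l\ge-1$ all have the same sign, and only one block receives the edge. Therefore
$$E\Big(\prod_lh_{l,m}\,\Big|\,\F_{m-1}\Big)=\Big(1+\sum_ly_l\Big)\prod_lx_l\le\prod_lx_l(1+y_l)=\prod_lh_{l,m-1}.$$
So the product is a supermartingale, and the lemma follows.
\end{proof}

Let $\Lambda_d=\sum_i\phi_{i,d}=E(R(d,t)\mid\G)$.

\begin{lemma}
If $|u|\le u_0$, then $Ee^{u(\Lambda_d-r(d,t))}\le\exp(C_{u_0}u^2\lambda_d/d)$. In particular, $\Var\Lambda_d\le C\lambda_d/d$.
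\end{lemma}

\begin{proof}
Write $\phi_{i,d}=U_i-V_i$ as in Lemma 1. By Lemma 3, the boundedness of $U_i$ and (\ref{tail}),
$$\ln Ee^{2u\sum_i(U_i-EU_i)}\le\sum_i\ln Ee^{2u(U_i-EU_i)}\le C_{u_0}u^2\sum_iEU_i^2\le C_{u_0}u^2\frac{s_d}{d^2}.$$
The same holds for $-V_i$, and we apply the Cauchy--Schwarz inequality. For the variance, let $u\to0$.
\end{proof}

Lemma 1 also gives
\begin{equation}\label{pairs}
\sum_i(\phi_{i,d,d'}+\phi_{i,d}\phi_{i,d'})\le C\min\left\{\frac{\Lambda_d}{d'},\frac{\Lambda_{d'}}d\right\}\le C\sqrt{\frac{\Lambda_d\Lambda_{d'}}{dd'}}.
\end{equation}
By conditional independence,
$$\cov(R(d,t),R(d',t))=[d=d']r(d,t)+E\sum_i(\phi_{i,d,d'}-\phi_{i,d}\phi_{i,d'})+\cov(\Lambda_d,\Lambda_{d'}).$$
By (\ref{pairs}), Lemma 4 and the Cauchy--Schwarz inequality, the last two terms are $O(\sqrt{\lambda_d\lambda_{d'}/(dd')})$. This is the first assertion.

For complex $|z|\le1$ and $0\le\chi\le K$ we have $|(1+z)^\chi-1-z\chi|\le C|z|^2\chi(\chi-1)$. So Lemma 1 implies
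\begin{equation}\label{pgf}
E\big((1+z)^{R(d,t)}\mid\G\big)=e^{z\Lambda_d}\prod_i\left(1+O\left(|z|^2\phi_{i,d}/d\right)\right).
\end{equation}
For real $z\in[-1,1]$, Lemma 4 now gives
\begin{equation}\label{upper}
E(1+z)^{R(d,t)}\le Ee^{(z+Cz^2/d)\Lambda_d}\le\exp\left(zr(d,t)+Cz^2\lambda_d/d\right).
\end{equation}
Taking $z=e^u-1$, we get $Ee^{u(R(d,t)-r(d,t))}\le\exp(Cu^2\lambda_d)$ for $|u|\le1/2$. Markov's inequality with $u=\pm y/(2C\lambda_d+2y)$ completes the proof.

\section{Proof of Theorem 3}

In this section we write $r_d=r(d,t)$. We work with finite signed measures on $\mathbb Z^{\D}$. Multiplication is convolution, $1$ is the unit mass at the origin, and $\|\cdot\|$ is the $\ell^1$-norm. Let $z_d$ be the unit mass at the $d$th unit vector minus $1$. The product of the laws $\Po(\mu_d)$ is then $\Pi(\mu)=\exp(\sum_d\mu_dz_d)$.

Put $w(y)=\min\{1,y^{-1/2}\}$. If $N$ has law $\Po(y)$, then $\|z_de^{yz_d}\|=E|N/y-1|\le y^{-1/2}$, and also $\|z_d\|=2$. Splitting the Poisson measure into two halves, we obtain, for $0<\sigma\le1$ and any $d,d'$,
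\begin{equation}\label{smooth}
\|z_dz_{d'}\Pi(\sigma\mu)\|\le4w(\sigma\mu_d/2)w(\sigma\mu_{d'}/2)\le\frac8\sigma w(\mu_d)w(\mu_{d'}).
\end{equation}

First we compare the conditional law of the counts with $\Pi(\Lambda)$, following Kerstan's method. This law is $\prod_iQ_i$, where
$$Q_i=E\Big(\prod_{v\in B_i}(1+z_{(v)})\,\Big|\,\G\Big).$$
Here $z_{(v)}=z_{\deg v}$ if $\deg v\in\D$, and $z_{(v)}=0$ otherwise. Let $\zeta_i=\sum_{d\in\D}\phi_{i,d}z_d$, so that $\|\zeta_i\|\le2K$. We use the identities
$$\prod_v(1+z_{(v)})=1+\sum_vz_{(v)}+\sum_{u<v}z_{(u)}z_{(v)}\prod_{v'<u}(1+z_{(v')}),$$
$$e^{\zeta_i}=1+\zeta_i+\zeta_i^2\int_0^1(1-\sigma)e^{\sigma\zeta_i}d\sigma.$$
The measures $1+z_{(v')}$ and $e^{\sigma\zeta_i}$ are probability measures, and $\|e^{-\zeta_i}\|\le e^{2K}$. It follows that $Q_i=e^{\zeta_i}(1+\rho_i)$, where
$$\rho_i=\sum_{d,d'\in\D}z_dz_{d'}\rho_{i,d,d'},\qquad\|\rho_{i,d,d'}\|\le e^{2K}(\phi_{i,d,d'}+\phi_{i,d}\phi_{i,d'}).$$
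By (\ref{pairs}) and (\ref{smooth}), for every $j\ge1$,
$$\sum_i\|\rho_i\Pi(\Lambda/j)\|\le C_1j\Delta,\qquad\Delta=\Bigg(\sum_{d\in\D}\sqrt{\frac{\min\{1,\Lambda_d\}}d}\Bigg)^2,$$
with a constant $C_1$. Expand $\prod_i(1+\rho_i)$. In a term with $j$ factors $\rho_i$, write $\Pi(\Lambda)=\Pi(\Lambda/j)^j$ and attach one copy to each factor. This gives
$$\Big\|\prod_iQ_i-\Pi(\Lambda)\Big\|\le\sum_{j\ge1}\frac{(C_1j\Delta)^j}{j!}\le\sum_{j\ge1}(eC_1\Delta)^j.$$
The left side is also at most $2$, so it is at most $4eC_1\Delta$ in all cases. We have $E\min\{1,\Lambda_d\}\le\min\{1,r_d\}$. By Minkowski's inequality and (\ref{tail}), $E\Delta$ is bounded by the right side of (\ref{tv}).

Next we compare $E\Pi(\Lambda)$ with $\Pi(r)$. Let $\zeta=\sum_{d\in\D}(\Lambda_d-r_d)z_d$, so that $E\zeta=0$. By Taylor's formula,
$$\Pi(\Lambda)=\Pi(r)(1+\zeta)+\int_0^1(1-\sigma)\,\zeta^2\,\Pi((1-\sigma)r)\,\Pi(\sigma\Lambda)\,d\sigma.$$
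Hence (\ref{smooth}), Minkowski's inequality and Lemma 4 give
$$\|E\Pi(\Lambda)-\Pi(r)\|\le8E\Big(\sum_dw(r_d)|\Lambda_d-r_d|\Big)^2\le C\Big(\sum_dw(r_d)\sqrt{\lambda_d/d}\Big)^2.$$
Since $r_d\ge\lambda_d-C$, we have $w(r_d)^2\lambda_d\le C\min\{1,\lambda_d\}$. This proves (\ref{tv}).

\medskip
We turn to the lower bounds. Let $d\le t^{1/(a+5)}$ with $t$ large, and omit $d$ and $t$ from $R,r,\lambda,\Lambda,s$. Then $\lambda\ge1$, $s\ge1$ and $r\ge\lambda/2$.

Let $Y_v=[\deg v=d]$ and $\pi_v=EY_v$. The $m$th increment of the martingale $E(Y_v\mid\F_m)$ is $\delta_v([\gamma_m=v]-q_v)$, where $q_v$ is the probability (\ref{model}) and $\delta_v\in[-1,1]$ is $\F_{m-1}$-measurable. Moreover, $\delta_v=0$ if $v$ already has more than $d-k$ heads. Thus $q_v\le(d-k+b)/T_m$ whenever $\delta_v\ne0$, and
$$\sum_{u\ne v}\cov(Y_u,Y_v)=\sum_mE\Big(\sum_vq_v^2\delta_v^2-\Big(\sum_vq_v\delta_v\Big)^2\Big)\le\sum_{m\le kt}\frac{d-k+b}{T_m}\le Cd\ln t.$$
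By Lemma 1 and (\ref{tail}) with $q=2$, the blocks $i>C_2s$ contribute at most $Cs/(C_2d)$ to $r$. For a large constant $C_2$ this is at most $r/2$. The Cauchy--Schwarz inequality for the remaining nodes gives $\sum_v\pi_v^2\ge r^2/(4KC_2s)\ge c_0\lambda/d$. In our range $d\ln t=o(\lambda/d)$, so
\begin{equation}\label{deficit}
\Var R-r=-\sum_v\pi_v^2+\sum_{u\ne v}\cov(Y_u,Y_v)\le-c_0\lambda/d.
\end{equation}

Consider the entire function $\Psi(z)=e^{-rz}E(1+z)^R-1$. It satisfies $\Psi(0)=\Psi'(0)=0$ and $\Psi''(0)=\Var R-r$. Put $Z=(\Lambda-r)/\sqrt\lambda$. For $|z|\le\lambda^{-1/2}$, the product in (\ref{pgf}) differs from $1$ by at most
$$e^{C\Lambda/(\lambda d)}-1\le d^{-1}e^{C(1+|Z|)}.$$
Using $EZ=0$ and Lemma 4, we get
$$|\Psi(z)|\le E(e^Z+e^{-Z}-2)+d^{-1}Ee^{C(1+|Z|)}\le C/d.$$
Choose $z$ with $|1+z|=1$ and $|z|=\delta\lambda^{-1/2}$, where $\delta<1/2$. Cauchy's estimates and (\ref{deficit}) give $|\Psi(z)|\ge(c_0\delta^2-C\delta^3)/d$. Also $|e^{rz}|=e^{-r|z|^2/2}$ is bounded away from zero. For a small constant $\delta$ we conclude that
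$$2\dtv(R,\Po(r))\ge|E(1+z)^R-e^{rz}|\ge c_0/d.$$
Theorem 3 is proved.

\begin{proof}[Proof of Corollary 2]
Take $z=-1$ in (\ref{upper}), and apply Jensen's inequality to (\ref{pgf}). For all $d$ above some constant, we get
$$\Pr(R(d,t)=0)=\exp(-r_d+O(\lambda_d/d)).$$
For $d\ne d'$, apply $[\chi=0]\le1-\chi+\binom\chi2$ to $\chi=\chi_{i,d}+\chi_{i,d'}$. By (\ref{pairs}), the conditional probability that both degrees are missing is at most $\exp(-(1-C/d)\Lambda_d-(1-C/d')\Lambda_{d'})$. Lemma 4 and the Cauchy--Schwarz inequality then give
$$\Pr(R(d,t)=R(d',t)=0)\le\exp(-r_d-r_{d'}+C\lambda_d/d+C\lambda_{d'}/d').$$

Let $h$ be the claimed value of $h_t$, and fix a small $\delta>0$. For $d\sim yh$ we have $\lambda_d\sim y^{-a-2}\ln t/(a+2)$, and $\lambda_d$ decreases in $d$. So each $d\le(1-\delta)h$ is missing with probability at most $t^{-(1+\delta)/(a+2)}$ for large $t$; for bounded $d$ we use Theorem 2. With high probability none of these degrees is missing. On $[(1+\delta)h,(1+2\delta)h]$ we have $\lambda_d/d\to0$ uniformly, and $\sum_de^{-r_d}\to\infty$. By the two estimates above and Chebyshev's inequality, with high probability some degree in this interval is missing.

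Now let $n=t^{1/(a+2)}$. For degrees in $[\delta n,n/\delta]$, Theorem 3 shows that the indicators $[R(d,t)>0]$ have means $1-e^{-A(d/n)^{-a-2}}+o(1)$ and pairwise covariances $o(1)$, uniformly. By (\ref{tail}), the other degrees contribute $O(\delta n)$ to $EN_t$. Hence $N_t/n$ tends in probability to
$$\int_0^\infty\left(1-e^{-Ay^{-a-2}}\right)dy=\Gamma\left(\frac{a+1}{a+2}\right)A^{1/(a+2)}.\qedhere$$
\end{proof}

\section{Proof of Theorem 4}

We write $s_1,s_2$ for $s_{d_1},s_{d_2}$, and put $\bar X=s_2/d_1^2$. Then $(s_1/s_2)^\theta=d_2/d_1$ and $\varepsilon=(d_1^2+d_2)/s_2$.

We use Theorem 3 of \cite{G}. With $D_l=d_l-k+b$ and $D=D_1+D_2$, it states that $EX=c_Xt+O(1)$ and
$$c_X=\frac{Ab\,\Gamma(D_1)\Gamma(D_2)\Gamma(D+3)}{\Gamma(D_1+2)\Gamma(D_2+2)\Gamma(D+a+2)}\left(1+\vartheta\frac{(D_1+1)(D_2+1)}{(D+1)(D+2)}\right),$$
where $-\frac{4b+2}{b+1}\le\vartheta\le C$. Since $D\ge2b+1$, the last fraction is at most $\frac{2b+3}{8(b+1)}$, so the bracket is at least $\frac1{4(b+1)^2}$. Thus $c_Xt\asymp\bar X$.

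Let $X_0$ be the contribution of the internal edges to $X$. A block $B_i$ has at most $kK$ internal edges, and it has one with probability $O(1/i)$. By Lemma 1 and (\ref{tail}),
\begin{equation}\label{int}
EX_0\le\frac C{d_1d_2}\sum_i\min\left\{\frac1i,\frac{s_2^2}{i^2}\right\}\le\frac{C\min\{s_2,s_2^\theta\}}{d_1d_2}\le C\bar X\min\{1,s_2^{\theta-1}\}.
\end{equation}

The rest of $X$ is the sum over $(d,d')=(d_1,d_2)$ and $(d,d')=(d_2,d_1)$ of the variables
$$Y=\sum_{i<\tau(m)}\xi_{m,i},\qquad\xi_{m,i}=[\,m\in S_i,\ \deg\gamma_m=d,\ \deg\lceil m/k\rceil=d'\,].$$
Fix $(d,d')$, and put $\eta_{m,i}=[m\in S_i]J_{i,d}J_{\tau(m),d'}$. By conditional independence and Lemma 1,
\begin{equation}\label{xi}
E(\xi_{m,i}\mid\G)=[m\in S_i]\,\psi_{i,d}\,\varphi_{\lceil m/k\rceil,d'}\le\frac{C\eta_{m,i}}{d_1d_2}.
\end{equation}
Let $P_i$ be the sum of $\eta_{m,i}\eta_{m',i}$ over all $m,m'$ such that $\tau(m)$ and $\tau(m')$ are distinct and exceed $i$.

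We need three estimates from Lemma 2. Put $\omega_i=\min\{1,s_d/i\}$ and $\omega_i'=\min\{1,s_{d'}/i\}$, so that $\omega_i\omega_i'\le\min\{1,s_2/i\}$. For $s>0$ and $0<\kappa<1$ we have $\sum_ii^{-\kappa}\min\{1,s/i\}\le C_\kappa s^{1-\kappa}$. So the summation over the tail of an edge gives
$$\sum_{m:\tau(m)>i}\tau(m)^{\theta-1}(\omega'_{\tau(m)})^2\le C\omega_i's_1^\theta.$$
Consequently,
\begin{align}
E\sum\eta_{m,i}&\le Cs_1^\theta\sum_ii^{-\theta}\omega_i\omega_i'\le Cs_1^\theta s_2^{1-\theta}=Cd_1d_2\bar X,\label{e1}\\
E\sum_iP_i&\le Cs_1^{2\theta}\sum_ii^{-2\theta}\omega_i\omega_i'\le Cs_1^{2\theta}s_2^{1-\theta}=C(d_1d_2\bar X)^2s_2^{\theta-1}.\label{e2}
\end{align}
For the third estimate, bound $J_{i,d}/W_i$ by $W_i^{-1}$ if $i\le s_d$, and by $Cd^{-1}(W_i/d)^{a+1}$ otherwise. In both cases its contribution in Lemma 2 is at most $Cd^{-1}(i/s_2)^\theta\omega_i$. Hence
\begin{equation}\label{e3}
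E\sum_i\frac{P_i}{W_i}\le\frac Cds_1^{2\theta}s_2^{-\theta}\sum_ii^{-\theta}\omega_i\omega_i'\le\frac Cds_1^{2\theta}s_2^{1-2\theta}=\frac Cdd_2^2\bar X.
\end{equation}

By (\ref{int}), (\ref{xi}) and (\ref{e1}), $EX\le C\bar X$. Therefore
$$\Pr(X>0)\le\min\{EX,r(d_2,t)\}\le C\min\{s_2/d_1^2,\ s_2/d_2\}\le C/\varepsilon,$$
which is the second assertion.

It remains to bound $\Var Y$. The term $(m,i)$ involves the blocks $i$ and $\tau(m)$. If two terms share a block, then either they are a pair counted in some $P_i$, or the tail block of one is among the blocks of the other. Each block contains the tails of at most $kK$ edges. So the pairs of the second kind contribute at most $4kK\sum\xi_{m,i}$ to $\sum\xi_{m,i}\xi_{m',i'}$, and the same holds for $\eta$.

Given $\G$, terms with no common block are independent. For a pair counted in $P_i$, Lemma 1 gives
$$E(\xi_{m,i}\xi_{m',i}\mid\G)\le\frac{C\eta_{m,i}\eta_{m',i}}{W_i\,d'^2}.$$
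Since $dd'^2\ge d_2d_1^2$, the bounds (\ref{e1}) and (\ref{e3}) yield
$$E\Var(Y\mid\G)\le C\bar X\left(1+\frac{d_2}{d_1^2}\right)=C\varepsilon\bar X^2.$$

Now write both $\psi$ and $\varphi$ in (\ref{xi}) as $U-V$. Then $E(Y\mid\G)$ is a signed sum of four sums over $(m,i)$. In each of them the term $(m,i)$ is an increasing function of $(S_i,S_{\tau(m)})$, lying between $0$ and $C\eta_{m,i}/(d_1d_2)$. By Lemma 3, terms with no common block have nonpositive covariance. So (\ref{e1}) and (\ref{e2}) yield
$$\Var E(Y\mid\G)\le\frac C{(d_1d_2)^2}E\Big(\sum\eta_{m,i}+\sum_iP_i\Big)\le C\bar X+C\bar X^2s_2^{\theta-1}.$$

Let $\varepsilon\le1$. We have $1/\bar X\le\varepsilon$ and $1/s_2\le\varepsilon$, so $\Var Y\le C\bar X^2\varepsilon^{1-\theta}$. Together with (\ref{int}) and $|EX-c_Xt|=O(1)=O(\varepsilon\bar X)$, this gives
$$E|X-c_Xt|\le C\bar X\varepsilon^{(1-\theta)/2}.$$
Since $c_Xt\asymp\bar X$ and $1-\theta=a/(a+1)$, Theorem 4 is proved.

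\end{document}
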